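# Graphs of locally virtually free groups embed in the abstract commensurator of a free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a nonabelian free group of finite rank. Bering and Studenmund proved that every countable locally finite group embeds in the abstract commensurator $\mathrm{Comm}(F)$. We prove the same for every countable group that acts on a tree with locally virtually free vertex stabilizers and finitely generated edge stabilizers. The image can be taken in the simple monolith of $\mathrm{Comm}(F)$. The theorem covers all countable locally free groups and all Baumslag–Solitar groups. We also exhibit a countable group that does not embed in $\mathrm{Comm}(F)$, although all its finitely generated subgroups do.

## 1. Introduction

The abstract commensurator $\mathrm{Comm}(F)$ consists of the isomorphisms between finite-index subgroups of $F$, two being identified if they agree on a finite-index subgroup. Let $\mathrm{AComm}(F)$ be the subgroup generated by the automorphism groups of the finite-index subgroups of $F$. Neither group depends on the rank of $F$.

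### Previous results

Bering and Studenmund [BeS] proved that P. Hall's universal group $\mathbb U$ [PH] embeds in $\mathrm{Comm}(F)$. Equivalently, every countable locally finite group embeds.

Other known subgroups include the groups $\mathrm{Aut}(F_n)$ [BB], groups of bireversible automata [MNS], the Burger–Mozes simple groups [BM], and the finitely generated simple groups of Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel [B+]. Bou-Rabee and Studenmund [BoS] embedded the solvable Baumslag–Solitar groups $BS(1,n)$, and found a homomorphic image of $BS(2,3)$ in $\mathrm{Comm}(F)$ that is not residually finite. Bou-Rabee and Young [BY] found such an image for every Baumslag–Solitar group that is not residually finite.

The group $\mathrm{AComm}(F)$ is simple and is the monolith of $\mathrm{Comm}(F)$, that is, its smallest nontrivial normal subgroup [B+]. The quotient is free abelian of infinite rank [LB].

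### New results

A group is *locally virtually free* if each of its finitely generated subgroups has a free subgroup of finite index. Finite groups count as virtually free.

**Theorem A.** *Let $G$ be a countable group acting on a tree without inversions. Suppose that the vertex stabilizers are locally virtually free and the edge stabilizers are finitely generated. Then $G$ embeds in the simple group $\mathrm{AComm}(F)\le \mathrm{Comm}(F)$.*

The theorem of [BeS] follows by taking the tree to be a point and $G=\mathbb U$. Theorem A also applies to:

* every countable locally virtually free group, including $\mathbb Q$ and all other countable locally free groups;
* amalgams and HNN extensions of such groups over arbitrary finitely generated subgroups;
* fundamental groups of finite graphs of finitely generated virtually free groups, including every $BS(m,n)$, every generalized Baumslag–Solitar group, and every ascending HNN extension of a free group of finite rank.

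To our knowledge, the result is new already for the class of countable locally free groups, and for the single group $BS(2,3)$.

The first ingredient is an analogue of the homogeneity of $\mathbb U$, with finite groups replaced by virtually free groups.

**Theorem B.** *For each finitely generated virtually free group $A$ there is a nonempty set of embeddings $A\to\mathrm{AComm}(F)$, called* standard, *with the following properties.*

1. *The standard embeddings of $A$ form a single $\mathrm{Comm}(F)$-conjugacy class.*
2. *If $\rho$ is a standard embedding of $A$, and $\iota\colon C\to A$ is injective with $C$ finitely generated, then $\rho\iota$ is standard.*
3. *If $A\le B$ with $B$ finitely generated and virtually free, then every standard embedding of $A$ extends to a standard embedding of $B$.*
4. *Every isomorphism between finitely generated subgroups of the image of a standard embedding is conjugation by an element of $\mathrm{AComm}(F)$.*

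The next result limits how far Theorem A can be extended. The hypothesis on edge stabilizers cannot be dropped. The class of groups in Theorem A also cannot be replaced by its closure under ascending unions, under amalgams over $\mathbb Z$, or under HNN extensions over $\mathbb Z$. Write $BS(1,2)=\langle a,t\mid tat^{-1}=a^2\rangle$.

**Theorem C.**

1. *For some subgroup $N\le F_2$, the double $F_2*_NF_2$ does not embed in $\mathrm{Comm}(F)$.*
2. *The amalgam $BS(1,2)*_{\langle t\rangle=\mathbb Z}\mathbb Q$ does not embed in $\mathrm{Comm}(F)$. It is an ascending union of groups covered by Theorem A, so all its finitely generated subgroups do embed.*
3. *The Baumslag–Gersten group $\langle a,t,b\mid tat^{-1}=a^2,\ bab^{-1}=t\rangle$ does not embed in $\mathrm{Comm}(F)$.*

Section 8 adds a short, independent proof that every countable abelian group embeds in $\mathrm{AComm}(F)$.

### Methods and credit

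Section 3 uses an equivariant form of M. Hall's theorem [MH, St]. It is close to Minasyan's proof that finitely generated subgroups of virtually free groups are virtual retracts [Mi], and Lemma 3.1 is essentially contained in [Mi, §2.1]. Free factors of finite-index subgroups were used to build commensurations in [BoS] and [B+].

Section 4 proves that standard embeddings are unique up to conjugacy, by a common-cover argument based on Burnside's marks [Bu]. Section 5 shows that the centralizer of a standard subgroup can compress large subsets of $\partial F$ into small ones. This allows a ping-pong argument in the style of the Klein–Maskit combination theorems [Ma], even when the vertex groups are infinitely generated.

## 2. Preliminaries

Put $\mathcal C=\mathrm{Comm}(F)$ and $\mathcal A=\mathrm{AComm}(F)$. Identify $F$ with its group of inner automorphisms in $\mathcal C$. If $g\in\mathcal C$ is represented by $\varphi\colon H\to H'$, then $ghg^{-1}=\varphi(h)$ for $h\in H$. In particular, finite-index subgroups of $F$ have trivial centralizer in $\mathcal C$.

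Call a subgroup $\Gamma\le\mathcal C$ a *lattice* if $\Gamma\cap F$ has finite index in both $\Gamma$ and $F$. We use four standard facts.

**(L1)** *Every isomorphism $\theta\colon\Gamma\to\Gamma'$ of lattices is conjugation by an element of $\mathcal C$.* Indeed, a restriction of $\theta$ defines some $g\in\mathcal C$, and conjugation by $g$ agrees with $\theta$ on a finite-index normal subgroup $N\le\Gamma$. For $\gamma\in\Gamma$, the element $\theta(\gamma)^{-1}g\gamma g^{-1}$ centralizes $\theta(N)$, so it is trivial.

**(L2)** *Let $P$ be finitely generated and virtually nonabelian free. If no nontrivial element of $P$ centralizes a finite-index subgroup, then $P$ is isomorphic to a lattice.* Indeed, $P$ embeds in $\mathrm{Comm}(P)\cong\mathcal C$.

**(L3)** *The normalizer of a lattice $\Gamma$ lies in $\mathcal A$.* Indeed, $\Gamma$ has a characteristic finite-index subgroup contained in $F$.

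**(L4)** Commensurations are quasi-isometries, so $\mathcal C$ acts on $\partial F$ by homeomorphisms. If a lattice $P$ acts properly and cocompactly on a locally finite tree $\mathcal T$ with a vertex $o$, then $\partial F=\partial\mathcal T$ equivariantly for $P$. If $g$ normalizes a finite-index subgroup $\Gamma\le P$, and $\gamma_no\to\xi\in\partial\mathcal T$ with $\gamma_n\in\Gamma$, then $(g\gamma_ng^{-1})o\to g\xi$.

Let $A$ be finitely generated and virtually free. By [KPS], it is the fundamental group of a finite graph of finite groups. Thus it acts on an oriented tree, preserving the orientation, with finite stabilizers and finite quotient. Each finite subgroup fixes a nonempty subtree. In particular, $A$ has finitely many conjugacy classes of finite subgroups.

We write $A_y$ for the stabilizer of $y$, and $Y^K$ for the fixed set of $K$ in $Y$. Call an $A$-set *proper* if it has finite stabilizers and finitely many orbits. Call it *full* if it is proper and has at least two orbits isomorphic to $A/K$ for every finite $K\le A$. For an $A$-set $Z$, put
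$$\Gamma(A,Z)=F(Z)\rtimes A,$$
where $A$ permutes the basis of the free group $F(Z)$.

**Definition.** An embedding $A\to\mathcal C$ is *standard* if, for some full $A$-set $Z$, it extends to an isomorphism of $\Gamma(A,Z)$ onto a lattice. A subgroup of $\mathcal C$ is *standard* if it is finitely generated and virtually free and its inclusion is standard.

Standard embeddings remain standard after conjugation in $\mathcal C$ or precomposition with an isomorphism. Their images lie in $\mathcal A$ by (L3).

## 3. Existence of standard embeddings

A *model* for a finitely generated subgroup $A\le\mathcal C$ is a lattice $P=F(X)\rtimes Q$ such that:

* $Q$ is finite and $X=X_0\sqcup X_1$ is a disjoint union of finite $Q$-sets;
* $X_1$ is a full $Q$-set;
* $A\le F(X_0)\rtimes Q$.

A model for $A$ is also a model for every finitely generated subgroup of $A$.

**Lemma 3.1.** *Every finitely generated virtually free group $A$ is isomorphic to a subgroup of $\mathcal C$ that has a model.*

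*Proof.* Let $A$ act on an oriented tree $T$ as in Section 2, and fix a vertex $o$. Let $N$ be a free normal subgroup of finite index; it acts freely on $T$. Put $Q=A/N$, and let $X_0$ be the $Q$-set of positively oriented edges of $N\backslash T$.

Let $c(a)\in F(X_0)$ be the word read along the geodesic from $o$ to $ao$. Then $a\mapsto(c(a),aN)$ is a homomorphism $A\to F(X_0)\rtimes Q$. If $1\ne a\in N$, this geodesic projects to a nontrivial reduced path in $N\backslash T$, so $c(a)\neq1$. Hence the homomorphism is injective.

Add any full $Q$-set $X_1$, and put $P=F(X)\rtimes Q$. An element of $P$ that centralizes a finite-index subgroup centralizes $F(X)$, by uniqueness of roots in free groups. Its image in $Q$ is trivial, because $Q$ acts faithfully on $X$ and hence on the abelianization of $F(X)$. Since $|X|\ge2$, the element is trivial. Now apply (L2). ∎

Fix a subgroup $A$ with a model $P$. Let $\mathcal T$ be the Cayley tree of $F(X)$, with an edge labelled $x$ from $v$ to $vx$. The group $P$ acts on $\mathcal T$ by $(wq)\cdot v=w\,q(v)$. Write $\bar p$ for the image of $p\in P$ in $Q$. Each vertex stabilizer injects into $Q$, and
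$$p\,(vuv^{-1})\,p^{-1}=(p\cdot v)\,\bar p(u)\,(p\cdot v)^{-1}\qquad(u,v\in F(X)).\tag{1}$$

Let $T_0$ be the convex hull of $A\cdot1$. All its edges have labels in $X_0$. For an integer $r\ge0$, let $T_r$ be the $r$-neighbourhood of $T_0$. As $A$ is finitely generated, it acts cocompactly on each $T_r$.

For $x\in X$, an *$x$-line* is a line with vertex set $v\langle x\rangle$. If $T_r$ contains a ray of such a line, then it contains the whole line. Indeed, $A\cap F(X)$ has finitely many vertex orbits in $T_r$, so it moves some vertex of the ray to another. It therefore contains $vx^kv^{-1}$ for some $k\ne0$, and the powers of this element preserve $T_r$.

Whenever an $x$-line meets $T_r$ in a finite segment with vertices $v,vx,\dots,vx^{m-1}$, where $m\ge1$, form the element
$$z=vx^mv^{-1}.\tag{2}$$
Let $Z_r$ be the set of these elements, and put $H_r=\langle Z_r\rangle$.

**Lemma 3.2.**

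1. *$Z_r$ is a free basis of $H_r$ and a proper $A$-set under conjugation. The stabilizer of the element (2) is $\{a\in A_v:\bar ax=x\}$.*
2. *$H_rA=F(Z_r)\rtimes A$, and this group has finite index in $P$.*
3. *The translates $hT_r$, for $h\in H_r$, partition the vertices of $\mathcal T$. The components of $\mathcal T\setminus T_r$ can be indexed as $B_y$, for $y\in Z_r^{\pm1}$, so that $hT_r\subset B_y$ exactly when the reduced $Z_r$-word for $h$ begins with $y$. For $z$ as in (2), we have $vx^m\in B_z$ and $vx^{-1}\in B_{z^{-1}}$.*
4. *$Z_0$ is full. Consequently, every subgroup that has a model is standard.*

*Proof.* Define a right action of $F(X)$ on the vertices of $T_r$ as follows. The letter $x$ moves each vertex one step along its $x$-line, except that it sends the last vertex of a finite segment to the first.

The vertex set of $T_r$ is closed under prefixes, and each of its elements $v$ sends $1$ to $v$. So it is a Schreier transversal for the stabilizer of $1$. The nontrivial Schreier generators are the elements $(vx^{m-1})\,x\,v^{-1}$, one for each finite segment. By Schreier's theorem, the stabilizer is $H_r$ and $Z_r$ is a free basis. Also, the translates $hT_r$ partition the vertices.

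The edges leaving $T_r$ are those at the two ends of the finite segments. For the segment in (2), they lead to
$$vx^m=zv\in zT_r\qquad\text{and}\qquad vx^{-1}=z^{-1}vx^{m-1}\in z^{-1}T_r.$$
Collapsing each $hT_r$ to a point therefore gives the Cayley tree of $H_r$ with respect to $Z_r$. This proves (3).

The group $A$ permutes the finite segments. By formula (1), this action corresponds to conjugation on $Z_r$. A segment is determined by its first vertex $v$ and its label $x$, which gives the rest of part (1).

If $h\in H_r\cap A$, then $hT_r=T_r$, so $h=1$. The group $H_rA$ has finitely many vertex orbits in $\mathcal T$, and $P$ has finite vertex stabilizers. This proves part (2).

Finally, a finite subgroup $K\le A$ fixes some vertex $v\in T_0$. Choose $x,x'\in X_1$ in different $Q$-orbits, both with stabilizer $\bar K$. No edge of $T_0$ is labelled $x$ or $x'$, so $vxv^{-1}$ and $vx'v^{-1}$ belong to $Z_0$. They lie in different $A$-orbits. Both have stabilizer $K$, because $A_v$ injects into $Q$. This proves (4). ∎

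## 4. Uniqueness of standard embeddings

**Proposition 4.1.** *Let $A$ be finitely generated and virtually free, and let $Z,Z'$ be full $A$-sets. Then $\Gamma(A,Z)$ and $\Gamma(A,Z')$ have finite-index subgroups containing $A$ that are isomorphic by a map restricting to the identity on $A$.*

Let $\mathcal B$ be the Grothendieck group of proper $A$-sets. It is free abelian on the classes $[A/K]$, with one generator for each conjugacy class of finite subgroups. Two proper $A$-sets are isomorphic exactly when their classes agree. A finite $A$-set $S$ acts on $\mathcal B$ by $S\cdot[Y]=[S\times Y]$.

Fix an oriented $A$-tree $T$ as in Section 2. Write $V(\cdot)$ for vertex sets and $E(\cdot)$ for sets of positively oriented edges, and put
$$e=[E(T)]-[V(T)]\in\mathcal B.$$
The next lemma is an equivariant Schreier index formula.

**Lemma 4.2.** *Let $Z$ be full, and let $S$ be a finite $A$-set with a fixed point $s_0$. Then $F(Z)$ has an $A$-invariant finite-index subgroup that is equivariantly isomorphic to $F(Y)$, where $Y$ is a proper $A$-set satisfying*
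$$[Y]+e=S\cdot([Z]+e).$$

*Proof.* **Constructing a cover.** For one finite subgroup $K$ in each conjugacy class, choose $z_K\in Z$ with stabilizer $K$. Let $\pi_K$ be a permutation of $S$ that is a single cycle on $S^K$ and the identity elsewhere. It commutes with $K$. Put $\pi_{az_K}=a\pi_Ka^{-1}$, and put $\pi_z=\mathrm{id}$ on the remaining orbits of $Z$. Then $\pi_{az}=a\pi_za^{-1}$ for all $a$ and $z$.

Choose an equivariant map $v\colon Z\to V(T)$. Let $W_0$ be $T$ with an oriented loop attached at $v(z)$ for each $z\in Z$. Let $W$ be $S\times T$ with an edge added from $(s,v(z))$ to $(\pi_zs,v(z))$ for each $(s,z)\in S\times Z$. The group $A$ acts diagonally on $W$, preserving orientations, and $W\to W_0$ is an equivariant covering of degree $|S|$. Identify $T$ with the invariant subtree $\{s_0\}\times T$.

For each finite $K\le A$, the graph $W^K$ is connected. To see this, we may assume that $K$ is one of the chosen representatives. The vertices of $W^K$ are those of $S^K\times T^K$, and the edges $(s,z_K)$ with $s\in S^K$ join these copies of $T^K$ cyclically.

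In particular, $W$ is connected. Hence $\pi_1(W/T)$, where $W/T$ is $W$ with $T$ collapsed to a basepoint, embeds equivariantly with finite index in $\pi_1(W_0/T)=F(Z)$.

**Constructing an invariant spanning tree.** For a vertex $u\notin T$, let $d(u)$ be the distance from $u$ to $T$ within $W^{A_u}$. Choose the first edge $f(u)$ of a shortest such path, and let $u'$ be its other endpoint. Since $A_u$ fixes $f(u)$, these choices can be made equivariantly.

We have $A_{u'}\ge A_u$. If equality holds and $u'\notin T$, then $d(u')=d(u)-1$. The orders of finite subgroups of $A$ are bounded, so iterating $u\mapsto u'$ always reaches $T$. Thus the edges $f(u)$ are distinct, and together with $T$ they form an invariant spanning tree of $W$.

Let $Y$ be the $A$-set of edges outside this tree. Collapsing the tree gives an equivariant isomorphism $\pi_1(W/T)\cong F(Y)$. Moreover,
$$[Y]=[E(W)]-[E(T)]-\big([V(W)]-[V(T)]\big)=S\cdot([Z]+e)-e.\qquad∎$$

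**Lemma 4.3.** *Let $\lambda$ be a conjugation-invariant function from the finite subgroups of $A$ to $\mathbb Q_{>0}$. There are finite $A$-sets $S,S'$, each with a fixed point, such that $|S^K|=\lambda(K)\,|S'^K|$ for every finite $K\le A$.*

*Proof.* Let $b$ bound the orders of finite subgroups. For a positive integer $M$, put
$$d(K)=\lambda(K)\,M^{\,b+1-|K|}.$$
We show that, for all sufficiently large and sufficiently divisible $M$, there is a finite $A$-set $S$ with a fixed point and with $|S^K|=d(K)$ for all finite $K$. Applying this to $\lambda$ and to the constant function $1$, with the same $M$, proves the lemma.

Write $A$ as the fundamental group of a finite graph of finite groups, and let $J$ be a vertex group. Consider the equations
$$\sum_L c_L\,|(J/L)^K|=d(K),$$
where $K$ and $L$ range over the conjugacy classes of subgroups of $J$. When these classes are ordered by size, the coefficient matrix is triangular with positive diagonal. Hence
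$$c_L=\frac{d(L)}{|(J/L)^L|}+\sum_{|L'|>|L|}q_{L,L'}\,d(L'),$$
with rational numbers $q_{L,L'}$ independent of $M$. So $c_L$ is a rational polynomial in $M$ with positive leading coefficient and zero constant term. For large, sufficiently divisible $M$, all the $c_L$ are positive integers, for every vertex group $J$.

Take $c_L$ copies of each $J/L$ and remove one fixed point. This gives a $J$-set $S_J$ with $|S_J^K|=d(K)-1$ for all $K\le J$.

By the same triangularity, a finite set acted on by a finite group is determined up to isomorphism by its fixed-point counts. The two images of an edge group are identified by a conjugation in $A$. So the sets at the two ends of any edge are isomorphic as sets acted on by the edge group.

Use these isomorphisms along a spanning tree to identify all the sets $S_J$. Use them on the other edges to define the actions of the stable letters. We obtain a finite $A$-set that restricts to each $S_J$. Every finite subgroup $K$ is conjugate into a vertex group, so it has $d(K)-1$ fixed points. Add one global fixed point. ∎

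*Proof of Proposition 4.1.* Let $K\le A$ be finite, with normalizer $N$. For a proper $A$-set $Y$, the group $N$ has finitely many orbits on $Y^K$. Indeed, the $N$-orbit of $aJ\in(A/J)^K$ is determined by the subgroup $a^{-1}Ka\le J$. Define a homomorphism $\mu_K\colon\mathcal B\to\mathbb Q$ by
$$\mu_K([Y])=\sum_{y\in N\backslash Y^K}\frac1{|N_y|}.$$

We have $\mu_K([A/K])=1/|K|$, and $\mu_K([A/J])=0$ unless $K$ is conjugate into $J$. By triangularity, the maps $\mu_K$ jointly separate the elements of $\mathcal B$. The orbit–stabilizer formula gives
$$\mu_K(S\cdot\beta)=|S^K|\,\mu_K(\beta)$$
for finite $A$-sets $S$ and $\beta\in\mathcal B$.

The graph $N\backslash T^K$ is finite and connected. A rooted spanning tree assigns to each vertex other than the root a distinct incident edge, whose stabilizer is no larger. The stabilizer of the root contains $K$. Therefore $\mu_K(e)\ge-1/|K|$. Since $Z$ and $Z'$ are full, both $\mu_K([Z]+e)$ and $\mu_K([Z']+e)$ are positive.

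Apply Lemma 4.3 with $\lambda(K)=\mu_K([Z']+e)/\mu_K([Z]+e)$. The resulting sets satisfy
$$S\cdot([Z]+e)=S'\cdot([Z']+e).$$
Thus the $A$-sets $Y$ and $Y'$ given by Lemma 4.2 for $(Z,S)$ and $(Z',S')$ are isomorphic. The subgroups $F(Y)\rtimes A$ and $F(Y')\rtimes A$ are as required. ∎

**Proof of Theorem B.** Standard embeddings exist by Lemmas 3.1 and 3.2(4). Part (1) follows from Proposition 4.1 and (L1).

Conjugates of models are models, so part (1) and Lemma 3.1 show that **every standard subgroup has a model**. Its finitely generated subgroups have the same model, and part (2) follows from Lemma 3.2(4).

For (3), take any standard embedding of $B$. Its restriction to $A$ is standard, and can be conjugated to the given embedding by (1).

For (4), let $A\le\mathcal C$ be standard, and let $\varphi\colon C\to D$ be an isomorphism of finitely generated subgroups. Extend the inclusion of $A$ to a standard embedding of $A*\langle s\rangle$, with $s$ of infinite order. The subgroup $C*sDs^{-1}$ is then standard. It has an automorphism of order at most two exchanging $c$ and $s\varphi(c)s^{-1}$ for all $c\in C$.

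Extend the inclusion of $C*sDs^{-1}$ to a standard embedding of the corresponding semidirect product with $\langle u\rangle\cong\mathbb Z/2$. Both $s$ and $u$ lie in $\mathcal A$, and conjugation by $s^{-1}u$ induces $\varphi$. ∎

Applying Theorem B(3) along an ascending chain already embeds every countable locally virtually free group in $\mathcal A$. For graphs of groups, part (4) supplies stable letters. It remains to choose them so that no additional relations hold.

## 5. Dynamics on the boundary

Let $A\le\mathcal C$ be standard. Its limit set is the closure in $\partial F$ of the set of fixed points of its infinite-order elements. Let $\Omega(A)$ be the complement of the limit set. Then $\Omega(gAg^{-1})=g\Omega(A)$ for $g\in\mathcal C$, and $\Omega(A)\subset\Omega(C)$ for finitely generated $C\le A$.

Choose a model for $A$ and use the notation of Section 3. The limit set is $\partial T_0=\partial T_r$. For $y\in Z_r^{\pm1}$, let $O_y\subset\partial F$ be the clopen set of ends of $B_y$. For each $r$,
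$$\Omega(A)=\bigsqcup_{y\in Z_r^{\pm1}}O_y,\qquad aO_y=O_{aya^{-1}}\quad(a\in A).$$
The nearest-point projection $\Omega(A)\to V(T_0)$ is equivariant and locally constant. Hence $A$ acts properly discontinuously on $\Omega(A)$.

**Definition.** A set $U\subset\Omega(A)$ is *$A$-rich* if it is open and $A$-invariant, and every finite subgroup of $A$ is the stabilizer in $A$ of some point of $U$.

Rich sets are nonempty, since the trivial subgroup is finite.

**Lemma 5.1.** *The set $\Omega(A)$ is $A$-rich. Moreover, if $U$ is $A$-rich and $K\le A$ is finite, then:*

1. *for every sufficiently large $r$, some $z\in Z_r$ has stabilizer $K$ and satisfies $O_z\cup O_{z^{-1}}\subset U$;*
2. *uncountably many points of $U$ have stabilizer $K$.*

*Proof.* Let $K$ fix the vertex $v\in T_0$, and choose $x\in X_1$ with stabilizer $\bar K$. The end $vxxx\cdots$ belongs to $\Omega(A)$ and has stabilizer $K$. So $\Omega(A)$ is rich.

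Now let $\xi\in U$ have stabilizer $K$. Let $v_0,v_1,\dots$ be the ray from $T_0$ to $\xi$, with $v_r$ at distance $r$ from $T_0$. The finite groups $A_{v_r}$ decrease and have intersection $K$. So for all large $r\ge1$ we have $A_{v_r}=K$, and $U$ contains every end whose ray from $T_0$ passes through $v_r$.

Since $X_1$ is full, it contains two distinct $Q$-fixed letters $x,x'$. Name them so that the edge between $v_{r-1}$ and $v_r$ is not labelled $x$. Then both $v_rx$ and $v_rx^{-1}$ lie outside $T_r$, so $z=v_rxv_r^{-1}\in Z_r$. By Lemma 3.2, this element satisfies (1).

The ends $v_rxw$, where $w$ is an infinite positive word in $x,x'$, lie in $U$. Each has stabilizer $A_{v_r}=K$. This proves (2). ∎

**Lemma 5.2 (separation).** *Let $A$ be standard, let $C\le A$ be finitely generated, and let $R$ be $A$-rich. Then $R$ contains disjoint sets $U$ and $R'$ such that $U$ is $C$-rich, $R'$ is $A$-rich, and*
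$$aU\cap U=\varnothing\qquad\text{for all }a\in A\setminus C.$$

*Proof.* For one subgroup $K$ in each conjugacy class of finite subgroups of $C$, choose $\xi_K\in R$ whose stabilizer in $A$ is $K$. For one subgroup $J$ in each conjugacy class of finite subgroups of $A$, choose $\eta_J\in R$ with stabilizer $J$. By Lemma 5.1(2), these finitely many points can be taken in distinct $A$-orbits.

By proper discontinuity, these points $p$ have open neighbourhoods $V_p\subset R$ such that $aV_p\cap V_q\ne\varnothing$ implies $p=q$ and $a\in A_p$. Take
$$U=\bigcup_K C\,V_{\xi_K},\qquad R'=\bigcup_J A\,V_{\eta_J}.\qquad∎$$

**Lemma 5.3 (compression).** *Let $A$ be standard, and let $U,V$ be $A$-rich. There is $g\in\mathcal A$ centralizing $A$ such that*
$$g\big(\Omega(A)\setminus U\big)\subset V.$$

*Proof.* Take $r$ large, and write $Z=Z_r$ and $H=H_r$. By Lemma 5.1(1), there is an invariant subset $Z_U\subset Z$ consisting of exactly one orbit of each type $A/K$ with $K$ finite, such that $O_z\cup O_{z^{-1}}\subset U$ for all $z\in Z_U$. Choose $Z_V$ similarly for $V$.

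Counting orbits of each type gives an equivariant permutation $\sigma$ of $Z$ with $\sigma(Z_U)=Z_V$. There is also an equivariant map $y\colon Z\setminus Z_U\to Z_U$. Define an automorphism $\theta$ of $H=F(Z)$ by
$$\theta(z)=z\quad(z\in Z_U),\qquad \theta(z)=y(z)\,z\,y(z)^{-1}\quad(z\notin Z_U).$$
The automorphism $\sigma\theta$ commutes with the action of $A$. It therefore extends to an automorphism of the lattice $H\rtimes A$ that is the identity on $A$. By (L1) and (L3), this automorphism is conjugation by some $g\in\mathcal A$ centralizing $A$.

Suppose the reduced word $h\in H$ begins with $z_1^{\pm1}$, where $z_1\notin Z_U$. Write
$$h=z_1^{\varepsilon_1}u_1z_2^{\varepsilon_2}u_2\cdots z_k^{\varepsilon_k}u_k,$$
with $z_i\in Z\setminus Z_U$, $\varepsilon_i=\pm1$ and $u_i\in F(Z_U)$. With $y_i=y(z_i)$, we get
$$\theta(h)=y_1\,z_1^{\varepsilon_1}\,(y_1^{-1}u_1y_2)\,z_2^{\varepsilon_2}\cdots z_k^{\varepsilon_k}\,(y_k^{-1}u_k).$$
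After reducing inside the parentheses, this word is reduced. Any further cancellation would require $z_i=z_{i+1}$, $\varepsilon_i=-\varepsilon_{i+1}$ and $u_i=1$, which is impossible because $h$ is reduced. Hence $ghg^{-1}=\sigma\theta(h)$ begins with $\sigma(y(z_1))\in Z_V$.

Let $\xi\in\Omega(A)\setminus U$. Then $\xi\in O_{z^\varepsilon}$ for some $z\in Z\setminus Z_U$ and $\varepsilon=\pm1$. The group $H$ is an infinite normal subgroup of a lattice, so its limit set is all of $\partial F$. Choose $h_n\in H$ with $h_n\cdot1\to\xi$.

By Lemma 3.2(3), the word $h_n$ begins with $z^\varepsilon$ for large $n$. So $(gh_ng^{-1})\cdot1\in B_{\sigma(y(z))}$ for large $n$. By (L4), $g\xi\in O_{\sigma(y(z))}\subset V$. ∎

## 6. Proof of Theorem A

### Step 1: reduction to an HNN extension

Replacing the tree by the convex hull of a vertex orbit, we may assume it is countable. Then $G$ is the fundamental group of a countable graph of groups.

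Let $A$ be the free product of the vertex groups. It is countable and locally virtually free, since finite free products of finitely generated virtually free groups are virtually free. By the definition of the fundamental group at a base vertex [Se, §I.5.1], $G$ is a subgroup of the multiple HNN extension of $A$ with one stable letter for each edge.

After adding stable letters with trivial associated subgroups if necessary, it suffices to embed
$$G^*=\langle A,\ t_i\ (i\ge1)\mid t_ict_i^{-1}=\varphi_i(c)\ \ (c\in C_{-i})\rangle,$$
where each $\varphi_i\colon C_{-i}\to C_i$ is an isomorphism between finitely generated subgroups of $A$.

Put $t_{-i}=t_i^{-1}$ and $C_0=1$. Choose finitely generated subgroups $1=A_0\le A_1\le\cdots$ with union $A$, such that $C_j\le A_n$ whenever $|j|\le n$.

### Step 2: embedding $A$ and choosing the ping-pong sets

We construct standard embeddings $\rho_n\colon A_n\to\mathcal A$, each extending the previous one, and subsets $U_j$ ($j\in\mathbb Z$) and $R_n$ ($n\ge0$) of $\partial F$. The sets $U_{\pm n}$ are chosen at stage $n$ and never changed. Identifying $A_n$ with its image, we require the following for $|j|,|k|\le n$.

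* **(a)** $U_j$ is $C_j$-rich, $R_n$ is $A_n$-rich, and $U_j\subset\Omega(A_n)\setminus R_n$.
* **(b)** If $a\in A_n$ and $aU_j\cap U_k\neq\varnothing$, then $j=k$ and $a\in C_j$.

For $n=0$, take any two disjoint nonempty open sets $U_0$ and $R_0$.

Suppose stage $n$ is complete. By Theorem B(3), extend $\rho_n$ to a standard embedding $\rho'$ of $A_{n+1}$, with image $B$. Apply Lemma 5.2 to $A_n\le B$ and the rich set $\Omega(B)$. We obtain disjoint sets $V,R'\subset\Omega(B)$, where $V$ is $A_n$-rich, $R'$ is $B$-rich, and $bV\cap V=\varnothing$ for $b\in B\setminus A_n$.

By Lemma 5.3, some $g\in\mathcal A$ centralizing $A_n$ satisfies $g(\Omega(A_n)\setminus R_n)\subset V$. Define
$$\rho_{n+1}(a)=g^{-1}\rho'(a)\,g.$$
This is a standard embedding extending $\rho_n$. Identify $A_{n+1}$ with its image. Then:

* $g^{-1}V$ contains every $U_j$ with $|j|\le n$;
* $g^{-1}V$ lies in $\Omega(A_{n+1})$ and is disjoint from the $A_{n+1}$-rich set $g^{-1}R'$;
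* $g^{-1}V$ is disjoint from its translates by elements of $A_{n+1}\setminus A_n$.

In particular, (b) now holds for all $a\in A_{n+1}$ and $|j|,|k|\le n$.

Apply Lemma 5.2 to $C_{n+1}\le A_{n+1}$ and the rich set $g^{-1}R'$, obtaining $U_{n+1}$ and an $A_{n+1}$-rich set $R''$. Apply it again to $C_{-(n+1)}\le A_{n+1}$ and $R''$, obtaining $U_{-(n+1)}$ and $R_{n+1}$. Since $g^{-1}R'$ and $R''$ are $A_{n+1}$-invariant, (a) and (b) hold at stage $n+1$.

The union of the $\rho_n$ embeds $A$ in $\mathcal A$, and we identify $A$ with its image. Condition (b) holds for all $a\in A$ and all $j,k\in\mathbb Z$. Taking $n$ large in (a) also gives
$$aU_j\subset\Omega(C_k)\qquad(a\in A,\ j,k\in\mathbb Z).\tag{3}$$

### Step 3: the stable letters

Fix $i\ge1$. By Theorem B(4), conjugation by some $\tau\in\mathcal A$ induces $\varphi_i$. The set $\tau^{-1}U_i$ is $C_{-i}$-rich. By Lemma 5.3, some $g\in\mathcal A$ centralizing $C_{-i}$ maps $\Omega(C_{-i})\setminus U_{-i}$ into $\tau^{-1}U_i$.

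Put $\tau_i=\tau g$ and $\tau_{-i}=\tau_i^{-1}$. Conjugation by $\tau_i$ still induces $\varphi_i$, and
$$\tau_j\big(\Omega(C_{-j})\setminus U_{-j}\big)\subset U_j\qquad(j\ne0).\tag{4}$$
For $j=i$ this holds by construction. For $j=-i$ it follows by taking complements, because $\tau_i$ maps $\Omega(C_{-i})$ bijectively onto $\Omega(C_i)$.

Sending $t_i$ to $\tau_i$ extends the embedding of $A$ to a homomorphism $\Phi\colon G^*\to\mathcal A$.

### Step 4: injectivity

Every $w\in G^*\setminus A$ has a reduced expression
$$w=a_mt_{j_m}\cdots a_1t_{j_1}a_0,\qquad m\ge1,$$
in which $a_k\in A$, and $j_{k+1}=-j_k$ implies $a_k\notin C_{j_k}$. Put $j_0=0$.

For $0\le k<m$, condition (b) and inclusion (3) give
$$a_kU_{j_k}\subset\Omega(C_{-j_{k+1}})\setminus U_{-j_{k+1}}.$$
So (4) gives $\tau_{j_{k+1}}a_kU_{j_k}\subset U_{j_{k+1}}$. By induction,
$$\Phi(w)\,U_0\subset a_mU_{j_m}.$$
The right-hand side is disjoint from the nonempty set $U_0$, by (b). Hence $\Phi(w)\ne1$. As $\Phi$ is also injective on $A$, it is injective. ∎

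## 7. Proof of Theorem C

We use two published results.

* **Willis [W].** On a totally disconnected locally compact group there is a conjugation-invariant function $s$, the scale, with positive integer values. It satisfies $s(g^n)=s(g)^n$ for $n\ge1$. Moreover, $s(g)=s(g^{-1})=1$ if and only if $g$ normalizes a compact open subgroup.
* **Alibegović [Al].** If $\alpha\in\mathrm{Out}(F_n)$ has infinite order, then $\lim_{k\to\infty}|\alpha^k|/k>0$, where $|\cdot|$ is word length with respect to a finite generating set.

Since $\mathcal C$ commensurates $F$, the closure of its image in $\mathrm{Sym}(\mathcal C/F)$ is totally disconnected and locally compact. The stabilizer of the coset $F$ is a compact open subgroup, with preimage $F$ in $\mathcal C$. This is the Schlichting completion; see [SW], where it is also used together with the scale. Any two compact open subgroups are commensurable, so the preimage of each is a lattice in our sense.

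Pull the scale back to $\mathcal C$, and call $g$ *uniscalar* if $s(g)=s(g^{-1})=1$. A uniscalar element normalizes a lattice. An element is uniscalar if it is conjugate to its square, or if it has roots of all orders.

**Lemma 7.1.** *If $a,t\in\mathcal C$ satisfy $tat^{-1}=a^2$ and $t$ is uniscalar, then $a$ has finite order.*

*Proof.* Both $a$ and $t$ are uniscalar, so they normalize lattices $\Gamma_1$ and $\Gamma_2$ respectively. Put $H=\Gamma_1\cap\Gamma_2\cap F$. Each $\Gamma_i$ has finitely many subgroups of any given finite index, so $a^N$ and $t^N$ normalize $H$ for some $N\ge1$.

The centralizer of $H$ is trivial. Hence $\langle a^N,t^N\rangle$ embeds in $\mathrm{Aut}(H)$, which embeds in $\mathrm{Out}(H*\mathbb Z)$. The identity
$$t^{Nk}a^Nt^{-Nk}=(a^N)^{2^{Nk}}$$
shows that $(a^N)^{2^{Nk}}$ has word length $O(k)$ there. By Alibegović's theorem, $a^N$ has finite order. ∎

**Proof of Theorem C.** (1) In $F_2*_NF_2$, the two copies of $w\in F_2$ are equal exactly when $w\in N$. Thus, under an embedding into $\mathcal C$, the images of the four generators determine $N$. The set $\mathcal C^4$ is countable, whereas $F_2$ has uncountably many subgroups.

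(2) In the amalgam, $t$ has roots of all orders and $a$ has infinite order. An embedding would contradict Lemma 7.1.

The amalgam is the ascending union, over $n=k!$, of the groups
$$BS(1,2)*_{t=u^n}\langle u\rangle=\langle a,u\mid u^nau^{-n}=a^2\rangle.$$
Each of these is the HNN extension of the free group on $a_0,\dots,a_{n-1}$ along the injective endomorphism given by $a_i\mapsto a_{i+1}$ for $i<n-1$ and $a_{n-1}\mapsto a_0^2$. So each is covered by Theorem A.

(3) Under an embedding, $a$ would be uniscalar, and so would its conjugate $t$. Since $a$ has infinite order, this contradicts Lemma 7.1. ∎

## 8. Countable abelian groups

**Proposition 8.1.** *Every countable abelian group embeds in $\mathrm{AComm}(F)$.*

*Proof.* Take $F=F(a,x,y)=E\rtimes\langle a\rangle$, where $E$ is free on the elements $x_i=a^ixa^{-i}$ and $y_i=a^iya^{-i}$, $i\in\mathbb Z$. Let $\mathcal P$ be the group of automorphisms of $E$ that commute with conjugation by $a^n$ for some $n\ge1$. Each extends to an automorphism of $E\rtimes\langle a^n\rangle$ fixing $a^n$. This defines a homomorphism $\mathcal P\to\mathcal A$, which is injective by uniqueness of roots.

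The group $W_n=\mathbb Z^n\rtimes S_n$ acts faithfully on $F(x_i,y_i:0\le i<n)$, through the maps $x_i\mapsto x_iy_i^{k_i}$ and permutations of the indices. Repeating this action on every block $[jn,(j+1)n)$ embeds $W_n$ in $\mathcal P$.

Under these embeddings, $W_n$ is the diagonal subgroup of $W_n\wr(\mathbb Z/k)\le W_{nk}$. There $(w,\dots,w)$ is the $k$th power of $(w,1,\dots,1)c$, where $c$ generates $\mathbb Z/k$. So every element of $W=\bigcup_nW_n$ has roots of all orders in $W$. Since $W$ has elements of infinite order and of every prime order, taking successive roots shows that it contains $\mathbb Q$ and every Prüfer group.

The progressions $2^j+2^{j+1}\mathbb Z$, for $j\ge0$, are pairwise disjoint. Letting a copy of $\mathcal P$ act on the generators indexed by each progression embeds $\bigoplus_{j\ge0}\mathcal P$ in $\mathcal P$. Finally, every countable abelian group embeds in a countable direct sum of copies of $\mathbb Q$ and Prüfer groups. ∎
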